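\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amsfonts}
\def\C{{\mathbf{C}}}
\def\Hol{{\mathcal{O}}}
\def\dist{{\mathrm{dist}}}
\newenvironment{stmt}[1]{\par\vspace{.1in}\noindent{\bf #1.}\ \em}{\par\vspace{.1in}}
\newenvironment{pf}[1][Proof]{\par{\em #1.}\ }{\hfill$\Box$\par\vspace{.1in}}
\title{Exceptional sets of holomorphic families\\ of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

Which sets can be omitted by the projection of an analytic hypersurface
$f(z,w)=0$ to the space of the variable $w$? This problem goes back to a
1926 paper of Julia \cite{Julia}. Let $D$ be a connected complex manifold
of positive dimension, and $f$ a holomorphic function in $\C\times D$. Put
$$P(f)=\{w\in D: f(.,w)\mbox{ has no zeros}\},\qquad
A(f)=\{w\in D: f(.,w)\equiv0\}.$$
We call $P(f)$ the {\em exceptional set} of the family $f$, and say that
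the family is {\em non-degenerate} if $A(f)$ is empty. For non-degenerate
families with $D=\C$, Julia found that $P(f)$ is closed and, unless it is
the whole plane, contains no continuum. Lelong \cite{Lelong} and Tsuji
\cite{Tsuji} strengthened the last property to zero logarithmic capacity.

Eremenko \cite[Thm.~1]{Er} obtained a converse when $D$ is the unit disc:
given a compact set $P\subset D$ of zero capacity, he constructed a family
with no zeros for $w\in P$ and infinitely many zeros for the other $w$.
He also proved that in any dimension the exceptional set of a
non-degenerate family is pluripolar or equal to $D$, and left open whether
all closed pluripolar sets occur when $\dim D>1$.

In this paper we determine the exceptional sets in all dimensions. Not
every closed pluripolar set occurs. The proper subsets of a Stein manifold
which are exceptional for non-degenerate families are exactly the closed
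{\em complete} pluripolar sets, and each of them is realized by a smooth
connected hypersurface (Proposition~1 and Theorem~1). This also solves the
problem for degenerate families, and for arbitrary regions in $\C^n$.
For plane regions, the same method shows that every $F_\sigma$ set of zero
capacity is the set of parameters with finitely many zeros in some family,
and the set of parameters with a Picard exceptional value in another
(Theorem~2). Finally, uncountable exceptional sets of zero capacity appear
as soon as the growth is allowed to exceed finite order (Theorem~3).

Two other earlier results are close to Theorem~1. Alexander \cite{Al},
in his work on Julia's problem, found for every closed set $P\subset\C$ of
zero capacity a proper holomorphic disc in $\C^2$ one of whose coordinates
omits $P$. Drinovec Drnov\v sek \cite{DD} constructed proper holomorphic
discs avoiding a closed complete pluripolar set in any Stein manifold of
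dimension at least two. These constructions, like that of \cite{Er},
produce curves, so they give hypersurfaces in $\C\times D$ only when
$\dim D=1$. We use the same exhaustion by holomorphically convex sets as
\cite{DD}, but work with the equation of the hypersurface instead of a
parametrization.

A set $P\subset D$ is called {\em complete pluripolar} if
$P=\{u=-\infty\}$ for a plurisubharmonic function $u\not\equiv-\infty$
in $D$. For closed sets in a Stein manifold this is a local property, by
a theorem of Col\c toiu \cite{Col}. Together with Evans's theorem
\cite[Ch.~5]{Ransford}, this shows that for a region $D\subset\C$ the
closed complete pluripolar sets are just the relatively closed sets of
zero capacity.

We start with the necessary condition. It refines \cite[Prop.~2]{Er}.

\begin{stmt}{Proposition 1}
For every holomorphic function $f$ in $\C\times D$, the set
$P(f)\cup A(f)$ is closed, and it is either complete pluripolar or equal
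to $D$.
\end{stmt}

\begin{pf}
The following fact is established in the proof of \cite[Prop.~2]{Er}.
Let $X$ be a connected complex manifold, $F$ a holomorphic function in
$\C\times X$ with $F(0,x)=1$, and $r(x)\in(0,+\infty]$ the distance from
the origin to the zeros of $F(.,x)$. Then $1/r$ is continuous, and
$-\log r$ is plurisubharmonic or identically $-\infty$.

We apply it to $X=\C\times D$ and
$$F(z,\zeta,w)=1+\sum_{k=1}^\infty\frac{z^k}{k!}\,
f(\zeta,w)^{k-1}\,\frac{\partial^kf}{\partial\zeta^k}(\zeta,w).$$
The series converges locally uniformly by Cauchy's inequalities, and
\begin{equation}\label{F}
F(z,\zeta,w)=\frac{f(\zeta+zf(\zeta,w),w)}{f(\zeta,w)}
\quad\mbox{if}\quad f(\zeta,w)\neq0.
\end{equation}
Put $u(w)=\max_{|\zeta|\leq1}(-\log r(\zeta,w))$. Then $e^u$ is
continuous, so $u$ is plurisubharmonic or identically $-\infty$, and the
set $\{u=-\infty\}$ is closed. If $w\in A(f)$, then $F(.,\zeta,w)\equiv1$,
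and if $w\in P(f)$, then $F(.,\zeta,w)$ has no zeros by (\ref{F}). In both
cases $u(w)=-\infty$. For any other $w$ we can choose $|\zeta|\leq1$ with
$f(\zeta,w)\neq0$, and then (\ref{F}) shows that $r(\zeta,w)<\infty$.
Thus $P(f)\cup A(f)=\{u=-\infty\}$.
\end{pf}

\noindent
{\bf Example 1.} The segment $[0,1]\times\{0\}$ in $\C^2$ is compact and
pluripolar. A plurisubharmonic function which equals $-\infty$ on it
equals $-\infty$ on the line $\C\times\{0\}$. So this segment is not the
exceptional set of a non-degenerate family, and the question of \cite{Er},
taken literally, has a negative answer.
\vspace{.1in}

Our main result says that there is no other obstruction.

\begin{stmt}{Theorem 1}
Let $D$ be a connected Stein manifold, and $P\subset D$ a closed complete
pluripolar set. There is a holomorphic function $f$ in $\C\times D$ with
the following properties.

{\rm(i)} For $w\in P$, the function $f(.,w)$ has no zeros.

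{\rm(ii)} For $w\in D\setminus P$, the function $f(.,w)$ is non-constant
and takes every complex value infinitely many times.

{\rm(iii)} The zero set of $f$ is connected, and $df\neq0$ on it.
\end{stmt}

By (iii), the equation $f=0$ is irreducible: it defines a single
multi-valued function $z(w)$.

\begin{stmt}{Corollary 1}
Let $D$ be a connected Stein manifold. A set $P\neq D$ is the exceptional
set of a non-degenerate family if and only if it is closed and complete
pluripolar. The exceptional sets of arbitrary families are exactly the
sets $E\setminus h^{-1}(0)$, where $h$ is holomorphic in $D$, and $E$ is
either $D$ or a closed complete pluripolar set.
\end{stmt}

The first statement combines Proposition~1 and Theorem~1. For the second,
we have $P(f)=E\setminus h^{-1}(0)$ with $E=P(f)\cup A(f)$ and $h=f(0,.)$.
Conversely, if $P(f)=E$, then $P(hf)=E\setminus h^{-1}(0)$.\hfill$\Box$

\begin{stmt}{Corollary 2}
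Let $D$ be any region in $\C^n$, and $\widehat D\supset D$ its envelope of
holomorphy. A set $P\neq D$ is the exceptional set of a non-degenerate
family over $D$ if and only if $P=D\cap E$ for a closed complete
pluripolar set $E\subset\widehat D$.
\end{stmt}

The manifold $\widehat D$ is Stein, and each of its compact subsets lies
in the holomorphic hull of a compact subset of $D$ \cite[sect.~5.4]{Horm}.
Hence the Taylor series of $f$ in $z$ extends $f$ to a function
$\widehat f$ in $\C\times\widehat D$, and we can take
$E=P(\widehat f)\cup A(\widehat f)$. For the converse, apply Theorem~1
to $\widehat D$ and $E$.\hfill$\Box$
\vspace{.1in}

For the proof of Theorem~1 we recall some facts about a Stein manifold
$Y$; see \cite[Ch.~IV, V]{Horm}. We write $\Hol(U)$ for the Fr\'echet
space of holomorphic functions in an open set $U$, and call a compact set
{\em convex} if it equals its hull with respect to $\Hol(Y)$. This hull
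coincides with the hull with respect to plurisubharmonic functions in $Y$.
A function holomorphic near a convex set is a uniform limit on this set of
functions from $\Hol(Y)$ (the Oka--Weil theorem). A convex set has a basis
of {\em Runge} neighborhoods, that is, Stein open sets $U$ such that
$\Hol(Y)$ is dense in $\Hol(U)$. The intersection of two Runge sets is
Runge. If $U$, $V$ are open and $U\cup V$ is Stein, then every function in
$\Hol(U\cap V)$ is a sum of a function from $\Hol(U)$ and a function from
$\Hol(V)$ (the first Cousin problem).

We need four lemmas. The first is due to Chirka \cite[Lemma~1]{Chirka},
and is stated in this form in \cite{DD}. We include the short proof.

\begin{stmt}{Lemma 1}
Let $E$ be a closed complete pluripolar set in a Stein manifold $Y$, and
let $K\subset L$ be convex compact sets, $K$ possibly empty. Then
$K\cup(E\cap L)$ is convex.
\end{stmt}

\begin{pf}
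The hull lies in $L$. Let $E=\{u=-\infty\}$ and
$y\in L\setminus(K\cup E)$. Choose $h\in\Hol(Y)$ with $|h(y)|>1$ and
$|h|<1$ on $K$. For small $\epsilon>0$ the function $\log|h|+\epsilon u$
is positive at $y$ and negative on $K\cup E$. So $y$ is not in the hull.
\end{pf}

The next lemma is a version of the classical gluing arguments of Oka and
Cartan. Its point is that the error on $Q$ is small {\em relative} to
$e^{g_n}$, although we have no control of $g_n$ there. In Theorem~1 it is
used with $a=0$ and $\phi=1$.

\begin{stmt}{Lemma 2}
Let $K$ and $Q$ be compact sets in a Stein manifold $Y$, such that $K$ and
$K\cup Q$ are convex. Let $f$ be holomorphic near $K$, let $a$ and $\phi$
be holomorphic near $Q$, and suppose that
\begin{equation}\label{rep}
f=a+\phi e^g\quad\mbox{near}\quad K\cap Q
\end{equation}
with a holomorphic function $g$. Then there are $F_n\in\Hol(Y)$ and
functions $g_n$ holomorphic near $Q$ such that
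$$F_n\to f\mbox{ uniformly on }K,\qquad
(F_n-a)e^{-g_n}\to\phi\mbox{ uniformly on }Q.$$
\end{stmt}

\begin{pf}
Choose open sets $U\supset K$ and $V\supset Q$ such that $f\in\Hol(U)$,
$a,\phi\in\Hol(V)$, and (\ref{rep}) holds in $U\cap V$. Shrink $U$ to a
Runge set, and then intersect both $U$ and $V$ with a Runge neighborhood
of $K\cup Q$ contained in $U\cup V$. After this, $U$ and $U\cup V$ are
Runge. The map
$$\Hol(U)\times\Hol(V)\to\Hol(U\cap V),\qquad(p,q)\mapsto p+q,$$
is surjective, and therefore open by Banach's theorem.

Write $g=\alpha+\beta$ with $\alpha\in\Hol(U)$, $\beta\in\Hol(V)$, and
choose $\alpha_n\in\Hol(Y)$ tending to $\alpha$ in $\Hol(U)$. Then
$(f-a)e^{-\alpha_n}-\phi e^\beta\to0$ in $\Hol(U\cap V)$, so
$$(f-a)e^{-\alpha_n}-\phi e^\beta=p_n+q_n,$$
where $p_n\to0$ in $\Hol(U)$ and $q_n\to0$ in $\Hol(V)$. This identity
says that the formulas
$$G_n=f-e^{\alpha_n}p_n\quad\mbox{in }U,\qquad
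G_n=a+e^{\alpha_n}(\phi e^\beta+q_n)\quad\mbox{in }V$$
define a holomorphic function in $U\cup V$. We have $G_n\to f$ uniformly
on $K$. With $g_n=\alpha_n+\beta$, we also have
$(G_n-a)e^{-g_n}=\phi+q_ne^{-\beta}\to\phi$ uniformly on $Q$. It remains
to choose $F_n\in\Hol(Y)$ with $|F_n-G_n|<1/n$ on $K$ and
$|F_n-G_n|<|e^{g_n}|/n$ on $Q$, by the Oka--Weil theorem.
\end{pf}

The third lemma will create solutions away from $P$. We denote
$\Delta(R)=\{z\in\C:|z|\leq R\}$.

\begin{stmt}{Lemma 3}
Let $K$, $E$, $C$ be compact sets in a Stein manifold $D$, with $E$ convex
and disjoint from $C$, and let $R>0$. There are $R'>R+1$, $c>0$, and
functions $q_N\in\Hol(\C\times D)$ divisible by $z^N$, such that

{\rm(a)} $q_N\to0$ uniformly on
$(\Delta(R)\times K)\cup(\Delta(R')\times E)$ as $N\to\infty$;

{\rm(b)} for every $w\in C$ and every $N$ there is a circle $|z|=t$,
$0<t\leq R'$, on which $|q_N(z,w)|\geq c(3/2)^N$.
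\end{stmt}

\begin{pf}
By convexity of $E$ and compactness of $C$, there are
$h_1,\ldots,h_m\in\Hol(D)$ with $\max_i|h_i|\leq1/2$ on $E$ and
$\max_i|h_i|\geq2$ on $C$. Take $R'>R+1$ so large that
$R|h_i|/R'\leq1/2$ on $K$ for all $i$, and put
$$q_N(z,w)=\sum_{i=1}^m h_i(w)^N(z/R')^{N+i}.$$
Then $|q_N|\leq m2^{-N}$ on the set in (a). The function
$$\pi\mapsto\max_{3/4\leq t\leq1}\ \min_{|x|=t}|\pi(x)|$$
is continuous and positive on the compact set of polynomials $\pi$ of
degree at most $m$ whose largest coefficient has modulus $1$. Let $c$ be
its minimum there. For $w\in C$, the polynomial $\sum h_i(w)^Nx^i$ has a
coefficient of modulus at least $2^N$. So on a suitable circle
$|q_N|\geq c\,2^N(3/4)^N$.
\end{pf}

The last lemma is needed only for (iii). We write $Z(F)$ for the zero set
of $F$.

\begin{stmt}{Lemma 4}
Let $Y$ be a Stein manifold of dimension $d\geq2$, let $M\subset Y$ be a
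convex compact set, and $\Omega$ an open set with $\Omega\setminus M$
connected. Suppose that $F\in\Hol(Y)$ and $Z(F)\cap M\subset\Omega$.
Then $F$ can be approximated uniformly on $M$ by functions
$\widetilde F\in\Hol(Y)$ with the following property. If $f\in\Hol(Y)$ is
sufficiently close to $\widetilde F$ uniformly on $\Omega\cup M$, then
$Z(f)\cap M$ lies in one component of $Z(f)$, and $df\neq0$ on
$Z(f)\cap M$.
\end{stmt}

\begin{pf}
After adding a small constant, we may assume that $0$ is a regular value
of $F$. Finitely many components $Z_1,\ldots,Z_k$ of $Z(F)\cap\Omega$
meet $M$. None of them is compact, since $Y$ is Stein, so each of them
meets $\Omega\setminus M$. We shall join them by further hypersurfaces,
and then smooth the union.

Every $y\in\Omega\setminus M$ has a neighborhood
$B\subset\Omega\setminus M$ which is a polydisc in coordinates
$H_1,\ldots,H_d\in\Hol(Y)$ satisfying $\max_M|H_l|<\inf_B|H_l|$. To get
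such coordinates, take $d$ small generic perturbations of a function
which separates $y$ from $M$. Call the non-empty sets $B\cap\{H_l=c\}$
the {\em slices} of $B$, and say that two smooth hypersurfaces
{\em cross} if they meet transversally at some point. Every smooth
hypersurface that meets $B$ crosses a slice of $B$. Two slices of $B$
either cross or are both crossed by a third one. Since
$\Omega\setminus M$ is connected, there are finitely many slices
$B_s\cap\{H^s=c_s\}$ such that any two of the $Z_i$ are linked by a chain
of these slices, in which consecutive members cross.

Small changes of the $c_s$ preserve the crossings. So by Sard's theorem,
choosing the $c_s$ one after another, we may assume that the divisor of
$F\prod_s(H^s-c_s)$ is reduced and has only normal crossings. Let
$W_p(x)=(1-x)\exp(x+\ldots+x^p/p)$. The function
$$\Phi=F\prod_sW_p(H^s/c_s)$$
has the same divisor. Since $|H^s/c_s|<1$ on $M$, it is as close to $F$
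on $M$ as we wish when $p$ is large, and $Z(\Phi)\cap M=Z(F)\cap M$.
By construction, this compact set lies in one component of
$Z(\Phi)\cap\Omega$.

Hence we can cover $Z(\Phi)\cap M$ by finitely many coordinate polydiscs
$U_\nu\subset\Omega$, centered at points of $Z(\Phi)$, such that
$\Phi=x_1\cdots x_{l}$ in $U_\nu$, with $l=l(\nu)\geq1$, and any two of
the $U_\nu$ are linked by a chain in which consecutive polydiscs share a
point of $Z(\Phi)$. Let $\epsilon\neq0$ be a small regular value of
$\Phi$. Each set $U_\nu\cap\{\Phi=\epsilon\}$ is connected, as one sees
by taking logarithms of $x_1,\ldots,x_l$. Consecutive polydiscs share a
point of $\{\Phi=\epsilon\}$, because $\Phi$ is an open map, and the
$U_\nu$ cover $M\cap\{\Phi=\epsilon\}$. So for
$\widetilde F=\Phi-\epsilon$ the set $Z(\widetilde F)\cap M$ lies in one
component of $Z(\widetilde F)\cap\Omega$.

Now choose a covering of the same kind for $\widetilde F$, with
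$\widetilde F=x_1$ in each polydisc. If $f$ is close to $\widetilde F$ on
$\Omega\cup M$, these polydiscs cover $Z(f)\cap M$. By Rouch\'e's theorem,
in each of them $Z(f)$ is a graph over $(x_2,\ldots,x_d)$ on which
$\partial f/\partial x_1\neq0$, and the graphs in consecutive polydiscs
intersect. This gives the required property.
\end{pf}

\begin{pf}[Proof of Theorem 1]
Exhaust $D$ by convex compact sets $K_j$, with $K_j$ contained in one
component $D_j$ of the interior of $K_{j+1}$. Exhaust $D\setminus P$ by an
increasing sequence of compact sets $C_j\subset K_j$. We construct
functions $f_j\in\Hol(\C\times D)$, radii $R_j$ and numbers
$\epsilon_j>0$ such that, with
$$L_j=\Delta(R_j)\times K_j,\qquad Q_j=\Delta(R_j)\times(P\cap K_j),$$
the function $f_j$ has a holomorphic logarithm near $Q_j$, and
$\epsilon_j\leq|f_j|$ on $Q_j$. We start with $f_1=1$ and
$R_1=\epsilon_1=1$.

Suppose that $f_j$, $R_j$, $\epsilon_j$ are given. The set
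$P\cap K_{j+1}$ is convex by Lemma~1. Apply Lemma~3 with $K=K_j$,
$E=P\cap K_{j+1}$, $C=C_{j+1}$ and $R=R_j$, and put $R_{j+1}=R'$.
The set $M=L_j\cup Q_{j+1}$ is convex, by Lemma~1 applied to the complete
pluripolar set $\C\times P$ and the pair $L_j\subset L_{j+1}$. Moreover,
$L_j\cap Q_{j+1}=Q_j$. So Lemma~2, with $a=0$ and $\phi=1$, gives
$F\in\Hol(\C\times D)$ and $G$ holomorphic near $Q_{j+1}$ such that
\begin{equation}\label{step}
|F-f_j|<\epsilon_j/2\quad\mbox{on }L_j,\qquad
|Fe^{-G}-1|<1/2\quad\mbox{on }Q_{j+1}.
\end{equation}
We take $f_{j+1}$ so close to $F$ on $M$ that (\ref{step}) holds with
$f_{j+1}$ in place of $F$. Then $f_{j+1}$ has a holomorphic logarithm near
$Q_{j+1}$. The choice depends on the parity of $j$.

If $j$ is odd, we put $f_{j+1}=F+q_N$, where $N\geq j$ is so large that
(\ref{step}) is preserved and
\begin{equation}\label{big}
c(3/2)^N>\max_{L_{j+1}}|F|+j+1.
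\end{equation}

If $j$ is even, let $\Omega=\{|z|<R_{j+1}\}\times D_j$. Then
$Z(F)\cap M\subset L_j\subset\Omega$. The set $\Omega\setminus M$ is
connected. Indeed, each of its points can be moved, with $w$ fixed, into
$\{R_j<|z|<R_{j+1}\}\times(D_j\setminus P)$, and a closed pluripolar set
does not separate $D_j$. We take for $f_{j+1}$ a function $\widetilde F$
from Lemma~4.

Finally, choose a positive $\epsilon_{j+1}\leq\epsilon_j/2$ which does not
exceed $|f_{j+1}|$ on $Q_{j+1}$. For even $j$ we also require that the
conclusion of Lemma~4 hold for all $f$ with $|f-f_{j+1}|<\epsilon_{j+1}$
on $L_{j+1}$; this is possible because $\Omega\cup M\subset L_{j+1}$.
The induction step is complete.

The sets $L_j$ exhaust $\C\times D$, and the $f_j$ converge locally
uniformly to a holomorphic function $f$ with
\begin{equation}\label{close}
|f-f_j|<\epsilon_j\quad\mbox{on }L_j.
\end{equation}
So $f$ has no zeros on any $Q_j$, which proves (i).

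Let $j$ be odd, $w\in C_{j+1}$ and $|b|\leq j$. On the circle given by
Lemma~3(b), inequalities (\ref{big}) and (\ref{close}) imply
$$|f-b-q_N|\leq|f-f_{j+1}|+|F|+|b|<|q_N|.$$
By Rouch\'e's theorem, $f(.,w)-b$ has at least $N\geq j$ zeros inside
this circle, counting multiplicity, and none on it. Every $w\notin P$
belongs to $C_{j+1}$ for all large $j$, so (ii) follows.

For even $j$, the set $Z(f)\cap L_j$ lies in one component of $Z(f)$, and
$df\neq0$ on it. Letting $j\to\infty$, we obtain (iii).
\end{pf}

{\em Remark.} If $w_0\notin P$ and $f(z_0,w_0)=0$, then $f(z_0,.)$
vanishes at $w_0$ and nowhere on $P$. Thus the complement of a closed
complete pluripolar set in a Stein manifold is a union of closed
hypersurfaces. This is a counterpart in codimension one of the theorem on
discs in \cite{DD}.
\vspace{.1in}

From now on $D$ is a region in $\C$. Two larger sets of parameters are
naturally associated with a family. The first consists of those $w$ for
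which $f(.,w)$ has finitely many zeros. The restriction on this set is
classical, see \cite{Ronkin} for entire $f$; here is a short proof.

\begin{stmt}{Proposition 2}
For a non-degenerate family, the set of $w$ such that $f(.,w)$ has
finitely many zeros is either $D$ or an $F_\sigma$ set of zero capacity.
\end{stmt}

\begin{pf}
Let $P_k$ be the set where there are at most $k$ zeros, counting
multiplicity. It is closed by Hurwitz's theorem. After a shift in $z$, we
may assume that $f(0,w)\neq0$ in a disc around a given point of $D$. Let
$r_1(w)\leq r_2(w)\leq\ldots$ be the moduli of the zeros, with
$r_i=\infty$ when there are fewer than $i$ zeros. By Jensen's formula,
$$-\log(r_1\cdots r_{k+1})=\inf_{s\in{\mathbf R}}\left(\frac1{2\pi}
\int_0^{2\pi}\log\left|\frac{f(e^{s+i\theta},w)}{f(0,w)}\right|d\theta
-(k+1)s\right).$$
The expression in parentheses is a plurisubharmonic function of
$(s+it,w)$ which does not depend on $t$. By Kiselman's minimum principle
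\cite{Kis}, its infimum over $s$ is subharmonic or identically $-\infty$.
So $P_k$ contains the disc or meets it in a set of zero capacity. Since
$D$ is connected, $P_k$ equals $D$ or has zero capacity.
\end{pf}

The second set is defined when all $f(.,w)$ are non-constant. It consists
of those $w$ for which $f(.,w)$ omits some complex value, and Question~1
of \cite{Er} asks for its description. It is an $F_\sigma$ set, being the
projection of the closed set in $D\times\C$ which is exceptional for the
family $f(z,w)-b$ with parameter $(w,b)$.

\begin{stmt}{Theorem 2}
Let $S$ be an $F_\sigma$ set of zero capacity in a region $D\subset\C$.

{\rm(a)} For every $P\subset S$ which is closed in $D$, there is a
non-degenerate family $f$ over $D$ such that $P(f)=P$, and $f(.,w)$ has
finitely many zeros if and only if $w\in S$.

{\rm(b)} There is a family $f$ of non-constant entire functions over $D$
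such that $f(.,w)$ omits a complex value if and only if $w\in S$.
\end{stmt}

Part (a) is a converse to Propositions 1 and 2 taken together. In both
parts $S$ may be dense in $D$.
\vspace{.1in}

\begin{pf}
We prove the two statements together, with $P=\emptyset$ in case (b).
A compact set of zero capacity is totally disconnected, so each of its
relatively open subsets is a countable disjoint union of compact sets.
It follows that $S\setminus P$ is a disjoint union of compact sets
$S_1,S_2,\ldots$, where we take $S_1=\emptyset$. Put $S_0=P$ and
$E_j=S_0\cup\ldots\cup S_j$. These sets $E_j$ are closed and complete
pluripolar in $D$.

Exhaust $D$ by convex compact sets $K_j\supset S_j$. Choose $\delta_j$
decreasing to $0$ so that the mutual distances of $S_0,\ldots,S_{j+1}$
exceed $2\delta_j$, and put
$$C_{j+1}=\{w\in K_{j+1}:\dist(w,E_j)\geq\delta_j\},\qquad j\geq1.$$
Then $S_{j+1}\subset C_{j+1}$. Moreover, every $w\in D\setminus S$ belongs
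to infinitely many $C_j$. Otherwise, for all large $j$ there is
$i(j)\leq j$ with $\dist(w,S_{i(j)})<\delta_j$. The choice of $\delta_j$
forces $i(j+1)=i(j)$, so $w$ belongs to one of the $S_i$.

We construct $f_j$ and $R_j$, and define locally constant functions $a$
and $\nu$ successively on the sets $S_i$, with $a=\nu=0$ on $P$, so that
the following holds.
\begin{itemize}
\item[$(*_j)$] For $w\in E_{j-1}\cap K_j$, the function $f_j(.,w)-a(w)$
has exactly $\nu(w)$ zeros in $|z|<R_j$, counting multiplicity, and none
on $|z|=R_j$. For $w\in S_j$, the function $f_j(.,w)$ is non-constant and
has a zero in $\Delta(R_j)$.
\end{itemize}
Start with $f_1=1$, $R_1=1$, and suppose that $(*_j)$ holds. As before,
let $L_j=\Delta(R_j)\times K_j$. Choose
$0<\epsilon_j\leq\epsilon_{j-1}/2$, where $\epsilon_0=1$, so that
$\epsilon_j\leq|f_j-a|$ for $|z|=R_j$ and $w\in E_{j-1}\cap K_j$.
On $S_j$ we define $a=0$ in case (a), and let $a$ be a constant greater
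than $\max_{L_j}|f_j|$ in case (b).

Let $w_0\in E_j\cap K_j$. The function $f_j(.,w_0)-a(w_0)$ is not
identically zero, so it has no zeros in some annulus $R_j<|z|\leq t$ with
$R_j<t<R_j+1$. For $w$ in a small disc $B$ around $w_0$ we then have
$$f_j(z,w)-a(w_0)=\phi(z,w)e^{g(z,w)},\qquad|z|<t,$$
where $g$ is holomorphic, and $\phi$ is a monic polynomial in $z$ with
holomorphic coefficients and with all zeros in $|z|<t$. Its degree is the
number of zeros of $f_j(.,w_0)-a(w_0)$ in $\Delta(R_j)$. We take $B$ so
small that it meets only one of the sets $S_0,\ldots,S_j$, and, if
$w_0\in E_{j-1}$, that $\nu$ is constant on $B\cap E_{j-1}$. The remaining
points $w_0\in E_j\cap K_{j+1}$ belong to $P$; for them we take a disc $B$
disjoint from $K_j$, and $\phi=1$.

The compact set $E_j\cap K_{j+1}$ is totally disconnected, so it is
covered by finitely many {\em disjoint} open sets, each contained in one
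of these discs. Hence the local data combine into functions $a$ and $\phi$
holomorphic near $\C\times(E_j\cap K_{j+1})$, such that $f_j=a+\phi e^g$
near $\Delta(R_j)\times(E_j\cap K_j)$. On $E_{j-1}\cap K_{j+1}$ the degree
of $\phi$ equals $\nu$. We define $\nu$ on $S_j$ as the degree of $\phi$.
It is positive in case (a), and zero in case (b).

Now we repeat the odd step of the proof of Theorem~1. Lemma~3, with
$K=K_j$, $E=E_j\cap K_{j+1}$, $C=C_{j+1}$ and $R=R_j$, gives $R_{j+1}$ and
$q_N$. Note that $\phi\neq0$ for $|z|=R_{j+1}$, since $R_{j+1}>R_j+1$.
By Lemma~1, we can apply Lemma~2 to the sets $L_j$ and
$\Delta(R_{j+1})\times E$. We obtain $F$ and $G$ such that, for large
$N\geq j$ satisfying (\ref{big}), the function $f_{j+1}=F+q_N$ obeys
$|f_{j+1}-f_j|<\epsilon_j/2$ on $L_j$ and
$$|(f_{j+1}-a)e^{-G}-\phi|<|\phi|\quad\mbox{for}\quad
|z|=R_{j+1},\ w\in E.$$
Rouch\'e's theorem gives the first part of $(*_{j+1})$. The second part
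follows from (\ref{big}) and the inclusion $S_{j+1}\subset C_{j+1}$.

The limit $f$ satisfies (\ref{close}). By the choice of $\epsilon_j$, the
first part of each $(*_j)$ holds for $f$. So for $w\in S$ the equation
$f(z,w)=a(w)$ has exactly $\nu(w)$ solutions in $\C$. As in Theorem~1, for
$w\in C_{j+1}$ the function $f(.,w)$ is non-constant and takes every value
$b$ with $|b|\leq j$ at least $j$ times. Thus it is non-constant for all
$w\notin P$, and takes every value infinitely many times for $w\notin S$.
This proves both statements.
\end{pf}

Theorem~2(b) answers Question~1 of \cite{Er} as far as sets of zero
capacity are concerned. We have not been able to settle the remaining
case.
\vspace{.1in}

{\em Question.} Suppose that all $f(.,w)$ are non-constant, and that
$f(.,w)$ omits a value for a set of $w$ of positive capacity. Must this
happen for all $w$ outside a discrete subset of $D$?
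\vspace{.1in}

We conclude with the role of growth. By a theorem of Lelong
\cite{Lelong}, see also \cite[Prop.~1]{Er}, if $D=\C$ and all $f(.,w)$
have finite order, then $P(f)$ is discrete or equal to $\C$. The example
in \cite{Er} shows that some hypothesis on growth is needed here. In fact
finite order cannot be replaced by any weaker bound of the following kind.

\begin{stmt}{Theorem 3}
Let $\lambda$ be a positive, increasing and unbounded function on
$[0,\infty)$. There is an entire function $f$ in $\C^2$ such that
$f(0,w)=1$,
$$|f(z,w)|\leq{\mathrm{const}}\cdot\exp\big(r^{\lambda(r)}\big),
\qquad r=|z|+|w|,$$
and $P(f)$ differs from $\C$ and contains a non-empty perfect set.
\end{stmt}

\begin{pf}
The entire functions with finite norm
$\|f\|=\sup|f|\exp(-r^{\lambda(r)})$ form a Banach space containing all
functions of finite order. If a sequence converges locally uniformly and
has a common bound $C\exp(r^k)$, then it converges in this norm.

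Let $T\subset\{|w|<1/2\}$ be finite. Call $f$ {\em admissible for} $T$ if
it has finite order in $\C^2$, $f(0,w)=1$, $f(z,1)=1+z$, and
$T\subset P(f)$. For example, $1+zw$ is admissible for $\{0\}$. Suppose
that $f$ is admissible for $T$, and $c\in T$. Then $f(z,c)=e^{p(z)}$ with
a polynomial $p$, $p(0)=0$. The function
$h(z)=e^{-p(z)}(\partial f/\partial w)(z,c)$ has finite order, and
$h(0)=0$. Let $h_m$ be its Taylor polynomial of degree $m$, and
$\ell(w)=(w-1)\prod_{t\in T}(w-t)$. For small $\epsilon\neq0$ the function
$$F_\epsilon(z,w)=f(z,w)+\frac{\ell(w)}{\ell(c+\epsilon)}
\Big(e^{p(z)+\epsilon h_m(z)}-f(z,c+\epsilon)\Big)$$
is admissible for $T\cup\{c+\epsilon\}$, and equals $f$ for $w\in T$.
It extends holomorphically to $\epsilon=0$, with
$$F_0-f=\frac{\ell(w)}{\ell'(c)}\,e^{p(z)}\big(h_m(z)-h(z)\big).$$
For fixed $m$, the maximum principle in $\epsilon$ gives a common bound
$C\exp(r^k)$ for the $F_\epsilon$, so $\|F_\epsilon-F_0\|\to0$ as
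$\epsilon\to0$. Also $\|F_0-f\|\to0$ as $m\to\infty$, because
$|h_m(z)|\leq2\max_{|\zeta|\leq2|z|}|h(\zeta)|$ for all $m$. So we can add
to $T$ a new point arbitrarily close to $c$, at the cost of an arbitrarily
small change of $f$ in norm.

Repeat this operation infinitely many times, with $|\epsilon|<2^{-j}$ and
a change of norm less than $2^{-j}$ at the $j$-th step, using each of the
constructed points as $c$ infinitely often. The limit $f$ has finite norm,
$f(0,w)=1$ and $1\notin P(f)$. The set $P(f)$ is closed and contains the
union of the sets $T$, which has no isolated points.
\end{pf}

{\em Remark.} On the other hand, no single bound on growth serves for all
sets $P$ in Theorem~1. Let $\Psi$ be a positive continuous function in
$\C^2$. The entire functions $f$ such that $|f|\leq\Psi$,
$\max_{|z|\leq1}|f(z,1)|\geq1/m$, and $f(.,1)$ has a zero in $\Delta(m)$,
form a compact set $\mathcal F_m$. By Proposition~1, for each
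$f\in\mathcal F_m$ there is a point $w\notin P(f)\cup A(f)$ with
$|w|<1/(m+1)$. By Hurwitz's theorem this point is not exceptional for the
functions near $f$ either. So some finite set
$T_m\subset\{|w|<1/(m+1)\}$ is not contained in $P(f)$ for any
$f\in\mathcal F_m$. The countable compact set $\{0\}\cup\bigcup_mT_m$ is
then not the exceptional set of any non-degenerate family with
$|f|\leq\Psi$, since such a family would belong to $\mathcal F_m$ for
large $m$.

\end{document}
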